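\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hd}{\mathcal H_d}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[Distance to the discriminant and topology]{On the distance to the discriminant\\ and the topology of real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far from the discriminant a real hypersurface with large Betti numbers can be. In every dimension we find the largest total Betti number allowed by a given superpolynomial bound on the Bombieri--Weyl condition number, up to a factor $1+o(1)$. In particular, the best relative distance to the discriminant for asymptotically maximal hypersurfaces of degree $d$ is $2^{-d/2+o(d)}$, as for binary Chebyshev forms. For plane curves we show that this law breaks down near Harnack's bound. A curve that misses the bound by $k$ ovals, $k\le d^2/4$, lies within relative distance $\exp(-cd^2/(k+1))$ of the real discriminant. The exponent has the right order for bounded $k$, and it is right up to logarithmic factors for some $k$ of order $d\log d$.
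\end{abstract}

\maketitle

\section{Introduction}

The topology of a real hypersurface survives any error in its equation that is smaller than the distance to the discriminant. This distance therefore decides how accurately the equation has to be stored. Conversely, one may ask which topology can be described at a given accuracy.

Let $\Hd$ be the space of real forms of degree $d$ in $n+1$ variables, with the Bombieri--Weyl norm $\|\cdot\|$. Let $\Xi^\R\subset\Hd$ be the set of forms with a real singular point. For $F\notin\Xi^\R$ we write $Z(F)\subset\R\PP^n$ for the zero set and
\[
\kappa(F)=\frac{\|F\|}{\dist(F,\Xi^\R)}
\]
for the condition number. Raffalli \cite{Raf} initiated the study of forms that minimize $\kappa$ among those with a given topology, with an emphasis on hypersurfaces whose Betti numbers are as large as possible.

Binary forms give the first example. Kozhasov, Mourrain and Parusi\'nski \cite[Thm.~5.3]{KMP} proved that a real-rooted binary form has $\kappa\ge2^{(d-1)/2}$, with equality for the Chebyshev form $\mathrm{Re}(x_0+ix_1)^d$. We consider the same question in more variables, as $d\to\infty$.

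\medskip
{\bf Previous works.}
Raffalli \cite{Raf} described the structure of the minimizers and searched for them numerically among plane sextics. Gayet and Welschinger \cite{GW} showed that curves missing Harnack's bound by $O(d)$ ovals are exponentially rare. Their starting point, which we also use, is that the non-real part of such a curve has small genus.

Diatta and Lerario \cite{DL} observed that the high spherical harmonics of a well-conditioned form can be discarded without changing its zero set up to isotopy. Their argument shows that a total Betti number of order $d^n$ forces $\kappa\ge e^{cd}$. Related approximation results are due to Ancona \cite{An1} and to Lerario and Stecconi \cite{LS}.

In the other direction, Itenberg and Viro \cite{IV} constructed \emph{asymptotically maximal} hypersurfaces, those with total Betti number $(1+o(1))d^n$. Bertrand \cite{Ber} did the same in toric varieties, and Bihan \cite{Bih} studied individual Betti numbers. These constructions proceed by small perturbations and do not control $\kappa$.

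\medskip
{\bf Contributions.}
Fix $n\ge1$. Homology is taken with coefficients in $\Z/2$. Let $\beta$ be the total Betti number $b_*$ or one of the Betti numbers $b_i$, and put
\[
\zeta_\beta=\limsup_{d\to\infty}\ d^{-n}\max_{F\in\Hd\setminus\Xi^\R}\beta(Z(F)).
\]
The Smith--Thom inequality and \cite{IV} give $\zeta_{b_*}=1$. For $0\le t\le1$ let
\[
I(t)=\tfrac14\big((1+t)\log(1+t)+(1-t)\log(1-t)\big).
\]
This function is convex and increasing, with $I(t)\sim t^2/4$ at $0$ and $I(1)=\frac12\log2$. Our first result says that bounding the condition number has asymptotically the same effect as lowering the degree to an explicit value.

\begin{theorem}\label{thm:betti}
Let $K=K(d)$ satisfy $\log K/\log d\to\infty$, and let $r$ be the largest number in $[0,d]$ with $d\,I(r/d)\le\log K$. Then
\[
\max\{\beta(Z(F)):F\in\Hd,\ \kappa(F)\le K\}=(\zeta_\beta+o(1))\,r^n.
\]
\end{theorem}

For example, if also $\log K=o(d)$, the largest total Betti number is asymptotic to $(4d\log K)^{n/2}$. Taking $\log K$ proportional to $d$ gives the exponential rate in Raffalli's problem for the total Betti number, in every dimension.

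\begin{corollary}\label{cor:rate}
For $0<t<1$, the infimum of $\kappa(F)$ over the forms $F\in\Hd$ with $b_*(Z(F))\ge(td)^n$ is $\exp(d\,I(t)+o(d))$. Every asymptotically maximal sequence $F_d\in\Hd$ satisfies $\kappa(F_d)\ge2^{d/2-o(d)}$, and there is one with $\kappa(F_d)\le2^{d/2}$ for all large $d$.
\end{corollary}

Thus the rate of the Chebyshev form is optimal for all $n$, as long as we give up a vanishing fraction of the topology. Binary forms reach the maximal topology at the same rate. Our second result shows that ternary forms do not.

Let $n=2$ and $g=(d-1)(d-2)/2$. By Harnack's theorem $Z(F)$ has $g+1-k$ components for some $k\ge0$, which we call the \emph{defect} of $F$.

\begin{theorem}\label{thm:curves}
There is an absolute constant $c>0$ such that, for large $d$, every ternary form $F\in\Hd\setminus\Xi^\R$ of defect $k\le d^2/4$ satisfies
\[
\log\kappa(F)\ \ge\ c\Big(d+\frac{d^2}{k+1}\Big).
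\]
\end{theorem}

\begin{theorem}\label{thm:examples}
For every large $d$ there are ternary forms of degree $d$ with
\begin{enumerate}
\item[(a)] defect $0$ and $\log\kappa=O(d^2)$;
\item[(b)] defect $O(d\log d)$ and $\log\kappa=O(d\log d\,\log\log d)$.
\end{enumerate}
\end{theorem}

So the transition takes place at defect $d^{1+o(1)}$. All but $O(d\log d)$ of the ovals allowed by Harnack can be realized with $\log\kappa=d^{1+o(1)}$, while realizing all but $d^{1-\eps}$ of them requires $\log\kappa$ to be at least of order $d^{1+\eps}$. In particular, $k+1$ cannot be replaced by a smaller power of $k+1$ in Theorem~\ref{thm:curves}.

Truncation of harmonics cannot prove Theorem~\ref{thm:curves}, since it detects nothing beyond $2^{d/2+o(d)}$. We view the complex curve as an electrical conductor instead. A small defect forces a large resistance between its points at infinity. This resistance is a superharmonic function along the pencil $F-sz^d$, and as a consequence it can be large only very near the discriminant.

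\medskip
Section~\ref{sec:prel} contains the estimates used throughout. Theorems~\ref{thm:betti}, \ref{thm:curves} and \ref{thm:examples} are proved in Sections~\ref{sec:betti}, \ref{sec:curves} and \ref{sec:examples}. Section~\ref{sec:questions} lists the cases that remain open.

\section{Preliminaries}\label{sec:prel}

\subsection{The Bombieri--Weyl norm and harmonic decomposition}

For $F=\sum F_\alpha x^\alpha$ with real or complex coefficients, $\|F\|^2=\sum\binom d\alpha^{-1}|F_\alpha|^2$. This norm is unitarily invariant. Moving a unit vector $X\in\C^{n+1}$ to $(1,0,\dots,0)$, one obtains
\begin{equation}\label{eq:sup}
|F(X)|\le\|F\|,\qquad|\nabla F(X)|\le d\|F\|,\qquad|\nabla^2F(X)|\le d^2\|F\|.
\end{equation}
Let $\Xi$ be the set of complex singular forms. Deleting the monomials $x_0^{d-1}x_i$, $0\le i\le n$, makes $F$ singular at $X$. Hence
\begin{equation}\label{eq:complex}
\dist(F,\Xi)\le|\nabla F(X)|.
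\end{equation}
For real $F$, Raffalli's formula \cite[Thm.~5.1]{Raf} reads
\begin{equation}\label{eq:raf}
\dist(F,\Xi^\R)^2=\min_{S^n}\Big(F^2+\frac1d|\nabla_{S^n}F|^2\Big).
\end{equation}
The isotopy type of $Z(F)$ is constant along paths in $\Hd\setminus\Xi^\R$.

Write $F=\sum_\ell|x|^{d-\ell}h_\ell$, where $h_\ell$ is harmonic of degree $\ell=d-2j$. For the uniform probability measure on $S^n$ one has \cite[Sec.~2]{DL}
\[
\|F\|^2=\sum_\ell w_\ell^2\,\|h_\ell\|_{L^2}^2,\qquad
w_\ell^2=\frac{2^d\,j!\ \Gamma(\frac{n+1}2+d-j)}{d!\ \Gamma(\frac{n+1}2)}.
\]
Stirling's formula gives, uniformly in $\ell$,
\begin{equation}\label{eq:weights}
\log w_\ell=d\,I(\ell/d)+O(\log d).
\end{equation}
We also use that $\|F\|_{C^1(S^n)}\le d^{O(1)}\|F\|_{L^2}$ on $\Hd$ \cite[Prop.~1]{DL}.

\subsection{Moving away from a complex hypersurface}

\begin{lemma}\label{lem:markov}
Let $P\ne0$ be a real polynomial of degree at most $D$ on $\R^N$. Let $p$ maximize $|P|$ on a closed ball $B\subset\R^N$ of radius $\varrho$. Then $P$ has no complex zero within distance $\varrho/(3D^2)$ of $p$.
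\end{lemma}

\begin{proof}
Kellogg's form of Markov's inequality \cite{Kel} states that $\max_B|\nabla P|\le D^2\varrho^{-1}\max_B|P|$. Apply it repeatedly to the terms of the Taylor series at $p$. For $v,v'\in\R^N$ this gives
\[
|P(p+v+iv')-P(p)|\le\big(e^{D^2(|v|+|v'|)/\varrho}-1\big)|P(p)|.
\]
It remains to note that $e^{\sqrt2/3}<2$.
\end{proof}

The set $\Xi$ is defined by a real polynomial of degree $(n+1)(d-1)^n$, so we get the following.

\begin{corollary}\label{cor:move}
Every closed ball of radius $\varrho$ in $\Hd$ contains a form $F$ with $\dist(F,\Xi^\R)\ge\dist(F,\Xi)\ge\varrho\,d^{-O(1)}$.
\end{corollary}

\section{Distance to the discriminant and Betti numbers}\label{sec:betti}

In this section we prove Theorem~\ref{thm:betti}. Write $\zeta=\zeta_\beta$ and fix a small $\eps>0$. Note that $r\to\infty$.

\subsection{The upper bound}

This is the argument of \cite{DL}, with the weights \eqref{eq:weights} kept exact. Put $r'=(1+\eps)r$ and let $\kappa(F)\le K$. We claim that $\beta(Z(F))\le(\zeta+o(1))(r')^n$.

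If $r'\ge d$, this follows from the definition of $\zeta$. Otherwise $d\,I(r/d)=\log K$, and convexity gives $d\,I(r'/d)\ge(1+\eps)\log K$. Let $G=\sum_{\ell>r'}|x|^{d-\ell}h_\ell$. Then
\[
\|G\|_{C^1(S^n)}\le d^{O(1)}K^{-1-\eps}\|F\|\le d^{O(1)}K^{-\eps}\dist(F,\Xi^\R)=o\big(\dist(F,\Xi^\R)\big).
\]
By \eqref{eq:raf}, the segment from $F$ to $F-G$ avoids $\Xi^\R$. The form $F-G$ is a power of $|x|^2$ times a form of degree at most $r'$. This proves the claim.

\subsection{A periodic model}

By a \emph{block} of a smooth function we mean a compact union of components of its zero set on which the gradient does not vanish. A block persists, up to a small isotopy, under perturbations that are $C^1$-small near it.

For the lower bound we need a function with frequencies in the unit ball whose blocks have the largest possible density. We obtain it from Viro's patchworking \cite{Viro}, in the spirit of \cite{Ber,Bih}, followed by a substitution of cosines as in Chmutov's Chebyshev hypersurfaces.

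\begin{proposition}\label{prop:model}
There are a finite sum $q(y)=\sum c_\xi\cos(\xi\cdot y)$ with all $|\xi|\le1$, and a grid of equal cubes in $\R^n$, with the following properties. The function $q$ is invariant under the reflections in the faces of the cubes. The interior of each cube $Q$ contains a block $\Sigma_Q$ of $q$ with
\[
\beta(\Sigma_Q)\ge(\zeta-\eps)\frac{\vol Q}{\vol\R\PP^n}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one block.} Choose a large $e$ and a smooth hypersurface $Z\subset\R\PP^n$ of degree $e-2$ with $\beta(Z)\ge(\zeta-\eps/4)e^n$. Let $f$ be its equation in a general affine chart, and let $Z_\infty$ be its part at infinity. For a ball $B=\{|x|\le R\}$ with $R$ large, $Z\cap B$ is the complement in $Z$ of a tubular neighbourhood of $Z_\infty$. Put
\[
W=B\cap\{f\ge0\},\qquad p=(R^2-|x|^2)f-\eta.
\]
For small $\eta>0$, the set $\Sigma=B\cap\{p=0\}$ is a block homeomorphic to $\partial W=(Z\cap B)\cup(W\cap\partial B)$.

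The total Betti numbers of $Z_\infty$ and of its double cover $Z\cap\partial B$ are $O(e^{n-1})$. The Mayer--Vietoris sequence of $\partial B$ gives the same bound for $W\cap\partial B$. The Mayer--Vietoris sequences of $Z$ and $\partial W$ then give $\beta(\Sigma)=\beta(Z)+O(e^{n-1})$. Hence $\beta(\Sigma)\ge(\zeta-\eps/2)E^n$, where $E=e+n+1$.

Translate $\Sigma$ into $\R_{>0}^n$ and multiply $p$ by $x_1\cdots x_n$. The exponents of $p$ now lie in the interior of the simplex $\Delta=\{u\ge0,\ \sum u_i\le E\}$.

\emph{Step 2: many blocks.} The hyperplanes $u_i\in E\Z$ and $u_i-u_j\in E\Z$ cut $\R^n$ into simplices. Each of them is the image of $\Delta$ under an affine automorphism of $\Z^n$. Let $\Delta_1,\dots,\Delta_J$ be those contained in $\{u\ge0,\ |u|\le M\}$. If $\omega_n$ is the volume of the unit ball, then
\[
J\sim n!\,\omega_n\,(M/2E)^n\qquad(M\to\infty).
\]
Transport the exponents of $p$ to $\Delta_j$. This is a monomial change of variables followed by multiplication by a monomial. The resulting polynomial $p_j$ therefore has a block $\Sigma_j\subset\R^n_{>0}$ homeomorphic to $\Sigma$.

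Let $\nu$ be the sum of the distances to those hyperplanes that meet the ball $|u|\le M$. It is convex. On $\Delta_j$ it equals an affine function $a_j\cdot u+b_j$, and outside $\Delta_j$ it is strictly larger than that function. In particular the $a_j$ are distinct. Put
\[
P_t(x)=\sum_jt^{b_j}p_j(t^{a_j}x),
\]
where $t^{a_j}$ acts coordinatewise. Then $t^{-b_j}P_t(t^{-a_j}x)\to p_j(x)$ as $t\to0^+$. For small $t$ the polynomial $P_t$ thus has a block homeomorphic to $\Sigma$ for each $j$. These blocks are disjoint, because they move apart in logarithmic coordinates. Fix such a $t$, and choose $A$ so that all of them lie in $(-A,A)^n$.

\emph{Step 3: cosines.} Let
\[
q(y)=P_t\big(A\cos(y_1/M),\dots,A\cos(y_n/M)\big).
\]
A monomial $x^u$ contributes frequencies $v/M$ with $|v_i|\le u_i$. So all frequencies of $q$ lie in the unit ball. The substitution maps each open cube $Q$ of the grid $\pi M\Z^n$ diffeomorphically onto $(-A,A)^n$. Hence $Q$ contains a block with
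\[
\frac{\beta(\Sigma_Q)}{\vol Q}=\frac{J\beta(\Sigma)}{(\pi M)^n}\ge(\zeta-\eps)\frac{n!\,\omega_n}{(2\pi)^n}
\]
if $M$ is large. Finally, $n!\,\omega_n\vol S^n=2(2\pi)^n$ by the duplication formula for $\Gamma$. The last fraction is therefore $1/\vol\R\PP^n$.
\end{proof}

\subsection{The lower bound}

We now cover most of the sphere by copies of the model. Planting local models is a familiar way to get the right order of growth, see \cite{An2}. Here we must also keep the constant. In this subsection, implied constants may depend on $\eps$ and on the choices made, but not on $d$.

Choose disjoint small closed caps $D_1,\dots,D_L$ in an open hemisphere of $S^n$. Let $\pi_l:\R^{n+1}\to\R^n$ be the orthogonal projection to the tangent space at the centre of $D_l$. By Vitali's covering theorem we can arrange that
\[
\sum_l\vol\pi_l(D_l)\ge(1-\eps)\vol\R\PP^n.
\]
Given $\eta>0$, the Weierstrass theorem provides polynomials $\chi_l$ with $\chi_l(-x)=(-1)^d\chi_l(x)$ that are $\eta$-close to $1$ on $D_l$ and $\eta$-close to $0$ on the other caps. Put $\lambda=(1-2\eps)r$ and
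\[
\varphi(x)=\sum_l\chi_l(x)\,q(\lambda\pi_lx).
\]
In the coordinate $y=\lambda\pi_lx$ on $D_l$, the $C^1$-distance between $\varphi$ and $q$ is at most $A'\eta+O(1/\lambda)$, where $A'$ does not depend on $\eta$. Fix $\eta$ small. For large $d$, every block $\Sigma_Q$ with $Q\subset\lambda\pi_l(D_l)$ then persists for $\varphi$, and for every function at distance $o(1)$ from $\varphi$ in $C^1(S^n)$.

Next we replace $\varphi$ by a polynomial. By Cauchy's estimate on an ellipse with foci $\pm1$, the $m$-th Chebyshev coefficient of $t\mapsto\cos\lambda t$ is at most $2e^{\lambda\sinh s-ms}$ in absolute value, for any $s>0$. Choose $s$ with $\sinh s<(1+\eps)s$. Truncation at degree $(1+\eps)\lambda$ then gives an even polynomial, with error $o(1)$ in $C^1[-1,1]$. We use it with $t=\xi\cdot\pi_lx$, which lies in $[-1,1]$ for $x\in S^n$.

In this way $\varphi$ is approximated in $C^1(S^n)$, up to $o(1)$, by a polynomial of degree at most $(1+\eps)\lambda+O(1)\le(1-\eps)r$. The degrees of its monomials have the parity of $d$. So it agrees on $S^n$ with a form $F_0\in\Hd$. This form is $O(1)$ on $S^n$ and has no harmonics of degree above $(1-\eps)r$. By \eqref{eq:weights} and convexity of $I$,
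\[
\|F_0\|\le d^{O(1)}K^{1-\eps}.
\]

Corollary~\ref{cor:move} gives $F\in\Hd$ with $\|F-F_0\|\le d^{-2}$ and $\dist(F,\Xi^\R)\ge d^{-O(1)}$. Hence $\kappa(F)\le d^{O(1)}K^{1-\eps}\le K$ for large $d$. By \eqref{eq:sup} the blocks persist for $F$. They lie in an open hemisphere, so they embed in $\R\PP^n$. Counting cubes, we obtain
\[
\beta(Z(F))\ge(\zeta-\eps)(1-\eps-o(1))(1-2\eps)^n\,r^n.
\]
Since $\eps$ is arbitrary, Theorem~\ref{thm:betti} follows. \qed

\section{Plane curves with many ovals}\label{sec:curves}

In this section the variables are $(x,y,z)$ and implied constants are absolute. For a Lipschitz function on a Riemann surface, $\E(\psi)=\frac1{2\pi}\int|\nabla\psi|^2$ denotes its energy, which is conformally invariant.

\subsection{Resistance along a pencil}

Let $F$ be a nonsingular complex ternary form with
\begin{equation}\label{eq:roots}
F(1,y,0)=\gamma\prod_{i=1}^d(y-\alpha_i),\qquad\gamma\ne0,\quad\alpha_i\text{ distinct}.
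\end{equation}
Let $C_s\subset\C\PP^2$ be the curve defined by $F_s=F-sz^d$. It is smooth for all but finitely many $s\in\C$. Every $C_s$ passes through the points $P_i=[1:\alpha_i:0]$, and $w=z/x$ is a local coordinate at each of them.

Fix $a\in\R^d$ with $\sum a_i=0$. If $C_s$ is smooth, there is a harmonic function $u_s$ on $C_s\setminus\{P_1,\dots,P_d\}$, unique up to a constant, such that
\[
u_s=-a_i\log|w|+c_i(s)+o(1)\quad\text{at }P_i.
\]
The number $R(s)=\sum a_ic_i(s)$ does not depend on the constant. We call it the \emph{resistance}. Test functions bound it from below.

\begin{lemma}\label{lem:dirichlet}
Suppose that the points $P_i$ with $a_i\ne0$ have disjoint neighbourhoods in $C_s$, each mapped biholomorphically by $w$ onto $\{|w|<\rho\}$. Let $\mu_i^s$ be the area measure of mass one on the $i$-th disc. Then every Lipschitz function $\psi$ on $C_s$ satisfies
\[
\Big(\sum_ia_i\int\psi\,d\mu_i^s\Big)^2\le\E(\psi)\Big(R(s)+|a|^2\big(\log\tfrac1\rho+\tfrac14\big)\Big),
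\]
and the last factor is nonnegative.
\end{lemma}

\begin{proof}
On each disc replace $-\log|w|$ in $u_s$ by $\log\frac1\rho+\frac12(1-|w|^2/\rho^2)$. The new function $\tilde u$ is $C^1$ and satisfies $-\Delta\tilde u=2\pi\sum a_i\mu_i^s$. Hence
\[
\frac1{2\pi}\int\nabla\tilde u\cdot\nabla\psi=\sum a_i\int\psi\,d\mu_i^s.
\]
By the mean value property, $\int\tilde u\,d\mu_i^s=c_i(s)+a_i(\log\frac1\rho+\frac14)$. Taking $\psi=\tilde u$ shows that the last factor in the statement is $\E(\tilde u)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The next proposition bounds the resistance from above. Its first step is a version of Yamaguchi's theorem on the variation of Robin constants \cite{Yam}. The use of concavity along a degeneration follows an idea of Berndtsson and Lempert \cite{BL}.

\begin{proposition}\label{prop:resistance}
The function $R$ extends to a superharmonic function on $\C$. Its mean over the circle $|s|=\eta$ is at most
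\[
\frac{|a|^2}d\log\frac{|\gamma|}\eta+\frac1d\sum_{i<j}(a_i-a_j)^2\log|\alpha_i-\alpha_j|.
\]
\end{proposition}

\begin{proof}
Let $\pi:\mathcal C\to U$ be the family of the curves $C_s$ over a small disc $U$ where they are smooth. Regard the $P_i$ as sections. After subtracting cut-off logarithms, $u_s$ solves a Poisson equation that depends smoothly on $s$. With the normalization $c_1=0$, the $u_s$ therefore form a function $u$ on $\mathcal C$ that is smooth off the sections, and $u+a_i\log|w|$ is smooth near $P_i$.

Normalize $dd^c$ so that $dd^c\log|w|=[w=0]$. Then
\[
\theta=dd^cu+\sum a_i[P_i]
\]
is a smooth closed real $(1,1)$-form that vanishes on the fibres. Its $2\times2$ Hermitian matrix has a zero diagonal entry, so $\theta\wedge\theta\le0$. We also have $\pi_*(u\theta)=0$ and $P_i^*\theta=dd^cc_i$. Hence
\[
0\ge\pi_*(\theta\wedge\theta)=dd^c\pi_*(u\theta)+\sum a_i\,P_i^*\theta=dd^cR.
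\]
Thus $R$ is superharmonic outside a finite set. Near any $s_0\in\C$ the discs of Lemma~\ref{lem:dirichlet} exist with a common radius, so $R$ is locally bounded below. Its singularities are therefore removable.

We now let $s\to\infty$. Write $s=\lambda^d$ and $z'=\lambda z$. The curve $C_s$ becomes $F(x,y,z'/\lambda)=(z')^d$. As $1/\lambda\to0$ these curves form a smooth family whose limit is the smooth curve $F(x,y,0)=(z')^d$. Replacing $w$ by $w'=\lambda w$ adds $a_i\log|\lambda|$ to $c_i$. It follows that
\begin{equation}\label{eq:limit}
R(s)+\frac{|a|^2}d\log|s|\longrightarrow R_\infty,
\end{equation}
where $R_\infty$ is the resistance of the limit curve in the coordinate $w'$.

On the limit curve the harmonic function is $-\frac1d\sum_ja_j\log|y-\alpha_jx|$. This expression is well defined because $\sum a_j=0$. In the chart $x=1$ we have
\[
\log|y-\alpha_i|=d\log|w'|-\log|\gamma|-\sum_{j\ne i}\log|y-\alpha_j|.
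\]
The constant term at $P_i$ is thus $\frac1d\big(a_i\log|\gamma|+\sum_{j\ne i}(a_i-a_j)\log|\alpha_i-\alpha_j|\big)$, and
\[
R_\infty=\frac{|a|^2}d\log|\gamma|+\frac1d\sum_{i<j}(a_i-a_j)^2\log|\alpha_i-\alpha_j|.
\]

The mean of the left side of \eqref{eq:limit} over $|s|=e^t$ is a concave function of $t\in\R$. It has the finite limit $R_\infty$ at $+\infty$. Hence it is nondecreasing and bounded by $R_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}

Since $k\le d^2/4$, Corollary~\ref{cor:rate} gives $\log\kappa(F)\ge c_1d$ with an absolute $c_1>0$. This proves the theorem when $k+1>c_0d$, where $c_0$ is a small absolute constant chosen below. For $k+1\le c_0d$ it suffices to prove
\begin{equation}\label{eq:goal}
\frac{d^2}{k+1}=O\big(\log\kappa(F)+d\big).
\end{equation}

Apply Corollary~\ref{cor:move} to the ball of radius $\frac12\dist(F,\Xi^\R)$ around $F$, and rescale. We get a real form of norm $1$ with the same defect, whose distance $\delta$ to the complex discriminant is at least $d^{-O(1)}/\kappa(F)$. From now on $F$ denotes this form and $C$ its smooth complex curve. It is enough to prove \eqref{eq:goal} with $\log(1/\delta)$ in place of $\log\kappa(F)$. We use three lemmas, proved in the next subsection.

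\begin{lemma}\label{lem:line}
There are an absolute constant $0<\rho<1/3$, unitary coordinates in which \eqref{eq:roots} holds, and a set $\Lambda$ of at least $3d/4$ indices, such that:
\begin{enumerate}
\item[(i)] $|\gamma|\le1$ and $\sum_{i=1}^d\log^+|\alpha_i|=O(d)$;
\item[(ii)] the curve $C$ contains disjoint holomorphic graphs $\{[1:y_i(w):w]:|w|<3\rho\}$, $i\in\Lambda$, with $y_i(0)=\alpha_i$ and $|y_i|\le5d^2$.
\end{enumerate}
\end{lemma}

For $i\in\Lambda$, let $\mu_i$ be the area measure of mass one on the part $|w|<\rho$ of the $i$-th graph.

\begin{lemma}\label{lem:test}
If $c_0$ is small, there is a Lipschitz function $\psi:C\to[0,1]$ with $\E(\psi)=O(k+1)$ and
\[
\sum_{i\in\Lambda}(\psi_i-\bar\psi)^2\ge\frac d{1000},\qquad\text{where }\ \psi_i=\int\psi\,d\mu_i,\quad\bar\psi=\frac1{|\Lambda|}\sum_{i\in\Lambda}\psi_i.
\]
\end{lemma}

\begin{lemma}\label{lem:flow}
Let $d$ be large and $|s|=\eta:=\delta^2d^{-5}$. Then $C_s$ is smooth and has disjoint coordinate discs $|w|<\rho$ around the points $P_i$, $i\in\Lambda$. It carries a Lipschitz function $\psi^s$ with $\E(\psi^s)=O(k+1)$ and $\int\psi^s\,d\mu_i^s=\psi_i+O(1/d)$ for $i\in\Lambda$.
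\end{lemma}

Put $a_i=\psi_i-\bar\psi$ for $i\in\Lambda$ and $a_i=0$ otherwise. Then $\sum a_i=0$, $|a_i|\le1$ and $d/1000\le|a|^2\le d$. We have
\[
\log|\alpha_i-\alpha_j|\le\log2+\log^+|\alpha_i|+\log^+|\alpha_j|.
\]
So Proposition~\ref{prop:resistance} and Lemma~\ref{lem:line}(i) give a point $s$ with $|s|=\eta$ and
\[
R(s)\le\log(1/\eta)+O(d)=2\log(1/\delta)+O(d).
\]
By Lemma~\ref{lem:flow}, $\sum a_i\int\psi^s\,d\mu_i^s=|a|^2+O(1)$. Lemma~\ref{lem:dirichlet} now yields
\[
\big(d/1000-O(1)\big)^2\le O(k+1)\big(\log(1/\delta)+d\big).
\]
This is \eqref{eq:goal}. \qed

\subsection{Proofs of the three lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Let $X_0\in S^2$ maximize $|F|$ on the real unit ball. By \eqref{eq:sup} and \eqref{eq:weights}, $e^{-O(d)}\le|F(X_0)|\le1$. The projection from $X_0$ is a real map $C\to\C\PP^1$ of degree $d$, with total ramification $d(d-1)$.

The real curve has at least $g-k$ ovals. By B\'ezout's theorem, at most $d/2$ of them surround $X_0$. On any other oval the projection to $\R\PP^1$ is null-homotopic, so it has at least two critical points. The ramification over $\C\PP^1\setminus\R\PP^1$ is therefore at most
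\[
d(d-1)-2(g-k)+d\le3d+2k\le5d.
\]

Fix once and for all $40$ disjoint round discs in $\C\PP^1\setminus\R\PP^1$. Over one of them the ramification is at most $d/8$. A component of its preimage of degree $e\ge2$ has ramification at least $e-1\ge e/2$. Hence at least $3d/4$ components have degree one.

Choose unitary coordinates with $X_0=(0,1,0)$ in which $w=0$ is a regular value close to the centre of this disc. Then \eqref{eq:roots} holds with $\gamma=F(X_0)$. The disc contains $\{|w|<3\rho\}$ for an absolute $\rho$, and we obtain the graphs.

If $F(1,y,w)=0$ with $|w|\le1$ and $y\ne0$, then $(1/y,1,w/y)$ is a zero of $F$ within distance $\sqrt2/|y|$ of $X_0$. Lemma~\ref{lem:markov} gives $|y|\le5d^2$. Finally, $|F(1,y,0)|\le2^{d/2}$ for $|y|=1$. By Jensen's formula, $\sum\log^+|\alpha_i|\le\log(2^{d/2}/|\gamma|)=O(d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We pull back a function on the plane by a map of small degree, as in the eigenvalue bounds of Yang--Yau \cite{YY} and Korevaar \cite{Kor}. The point is to do this on the quotient of $C$ by complex conjugation $\sigma$.

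Each of the $g+1-k$ real circles has a neighbourhood that is a round annulus around $|t|=1$, with $\sigma(t)=1/\bar t$. Cut $C$ along these circles. Attach the disc $|t|\le1$ to the outer half of each annulus, and the disc $|t|\ge1$ of the Riemann sphere to the inner half. We get a closed Riemann surface $\hat C$ to which $\sigma$ extends, exchanging the two discs of each pair.

The Euler characteristic of $\hat C$ is $2-2g+2(g+1-k)=4-2k$. Since $C/\sigma$ is connected, $\hat C$ is either connected or has two components exchanged by $\sigma$. In both cases each component has genus at most $k$.

Let $p$ be the centre of an attached disc. By the Riemann--Roch theorem, the component of $p$ carries a nonconstant meromorphic function $\phi_0$ whose only pole is at $p$, of order at most $k+1$. Extend it by zero to the other component, if there is one. The function
\[
\phi=\phi_0+\overline{\phi_0\circ\sigma}
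\]
is nonconstant on each component, has total degree at most $2k+2$, and satisfies $\phi\circ\sigma=\bar\phi$. The two copies of a real point of $C$ are exchanged by $\sigma$. So $\Phi=\mathrm{Re}\,\phi+i\,|\mathrm{Im}\,\phi|$ defines a Lipschitz map $C\to\C$ with finite fibres. For Lipschitz $\chi$ on $\C$, conformal invariance gives
\[
\E(\chi\circ\Phi)\le4(k+1)\E(\chi).
\]

Let $\mu=\sum_{i\in\Lambda}\mu_i$. The measure $\Phi_*\mu$ has mass $|\Lambda|$ and no atoms. Choose $\tau$ so that some disc $D$ of radius $\tau$ has mass at least $|\Lambda|/100$, but no disc of radius $\tau/2$ does. The concentric disc $2D$ is covered by $36$ discs of radius $\tau/2$. Its complement therefore has mass at least $|\Lambda|/2$.

Take $\chi:\C\to[0,1]$ equal to $1$ on $D$ and to $0$ outside $2D$, with $\E(\chi)=O(1)$. Put $\psi=\chi\circ\Phi$. One of the values $0$ and $1$ is at distance at least $1/2$ from $\bar\psi$. Hence
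\[
\frac{|\Lambda|}{400}\le\int(\psi-\bar\psi)^2d\mu=\sum_{i\in\Lambda}(\psi_i-\bar\psi)^2+\sum_{i\in\Lambda}\int(\psi-\psi_i)^2d\mu_i.
\]
By the Poincar\'e inequality on each of the disjoint discs, the last sum is $O(\E(\psi))=O(c_0d)$. Since $|\Lambda|\ge3d/4$, the lemma follows for small $c_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
For $0\le t\le1$ the form $F_{ts}$ has norm at most $2$ and distance at least $\delta/2$ from $\Xi$. Consider on $\C^3\setminus\{0\}$ the time-dependent vector field
\[
v_t=s\,z^d\,\frac{\overline{\nabla F_{ts}}}{|\nabla F_{ts}|^2}.
\]
It satisfies $v_t(\lambda X)=\lambda v_t(X)$ for $\lambda\in\C^\times$. By \eqref{eq:sup} and \eqref{eq:complex}, the field and its first derivatives are $O(\eta d^2\delta^{-2})=O(d^{-3})$ on the unit sphere. Its time-one map $\Theta$ thus commutes with scalars and satisfies
\[
|\Theta(X)-X|=O(d^{-3})|X|,\qquad\|D\Theta-\mathrm{Id}\|=O(d^{-3}).
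\]
The value of $F_{ts}$ is constant along trajectories, so $F_s\circ\Theta=F$. Hence $\Theta$ induces a diffeomorphism $C\to C_s$ that fixes the $P_i$. For large $d$ it is $2$-bi-Lipschitz in the Fubini--Study metric. The function $\psi^s=\psi\circ\Theta^{-1}$ therefore has energy $O(k+1)$.

Let $i\in\Lambda$ and $X_i(w)=(1,y_i(w),w)$. By Cauchy's estimate, $X_i$ and $X_i'$ are $O(d^2)$ on $|w|\le2\rho$. On this disc the map $(z/x)\circ\Theta\circ X_i$ is then at $C^1$-distance $O(1/d)$ from the identity. In particular it is an embedding, and its image contains $\{|w|\le\rho\}$. This gives the disjoint coordinate discs in $C_s$.

Changing variables shows that $\Theta_*\mu_i$ and $\mu_i^s$ differ by $O(1/d)$ in total variation. Since $0\le\psi\le1$, the last assertion follows.
\end{proof}

\section{On curves with many ovals far from the discriminant}\label{sec:examples}

We prove Theorem~\ref{thm:examples}. In both parts the ovals are forced by sign conditions that hold on a whole ball in $\Hd$. Corollary~\ref{cor:move} then selects a well-conditioned form in that ball.

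\subsection{Maximal curves}

We make the standard patchworking of Harnack's curve \cite{Viro} quantitative. Let $\nu(u)=u_1^2+u_1u_2+u_2^2$, let $t>0$ be a small absolute constant, and put
\[
f(x_1,x_2)=\sum_{u\ge0,\ u_1+u_2\le d}(-1)^{u_1u_2}\,t^{\nu(u)}x^u.
\]
There are six vectors $e\in\Z^2$ with $\nu(e)=1$. Let $N(\xi)$ be the maximum of $e\cdot\xi$ over them. Put $[u]=\max(|u_1|,|u_2|,|u_1+u_2|)$. Every $u\in\Z^2$ is a sum of $[u]$ of these vectors, and $\nu(u)\ge\frac34[u]^2$.

Let $v$ be one of the $g$ interior lattice points of the Newton triangle. Consider the points
\[
x(\xi)=\big((-1)^{v_2+1}t^{-\partial_1\nu(v)-\xi_1},\ (-1)^{v_1+1}t^{-\partial_2\nu(v)-\xi_2}\big),\qquad N(\xi)\le\tfrac54.
\]
They form a closed topological disc $D_v$ in an open quadrant. At $x(\xi)$, the term of $f$ with exponent $v+u$, divided by the term with exponent $v$, equals $\pm t^{\nu(u)-u\cdot\xi}$. The sign is $+$ exactly when $u\in2\Z^2$.

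If $[u]\ge2$, the exponent is at least $\frac34[u]^2-\frac54[u]\ge[u]/4$. These ratios add up to $O(t^{1/2})$. Hence $f$ divided by its $v$-th term is $1+O(t^{1/2})$ at $\xi=0$, and is at most $1-t^{-1/4}+O(t^{1/2})$ on $\partial D_v$. For small $t$, these signs force an oval inside $D_v$.

Two discs $D_v$ and $D_{v'}$ lie in the same quadrant only if $v-v'=2u$ with $u\in\Z^2$. For $u\ne0$, Euler's identity gives $N(\nabla\nu(2u))\ge4\nu(u)/[u]\ge3>\frac52$. So the discs are disjoint. Moreover, $f(0,0)=1$ and $f(-t^{-2},0)<-1$. This forces one more component, which meets an axis.

All the points used have coordinates at most $e^{O(d)}$ in absolute value, and $|f|\ge e^{-O(d^2)}$ at each of them. By \eqref{eq:sup} the signs persist on a ball of radius $e^{-O(d^2)}$ around the homogenization of $f$, whose norm is $O(1)$. Corollary~\ref{cor:move} gives a form with $g+1$ components and $\log\kappa=O(d^2)$. This proves (a).

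\subsection{Curves of defect $O(d\log d)$}

We repeatedly perturb the square of an equation, as in Wiman's construction \cite{Wim}, whose iteration has also been used by Orevkov. To control $\kappa$, we perturb by Chebyshev polynomials that oscillate on disjoint intervals.

Let $L=\lfloor\log_2d\rfloor$ and $d_i=\lfloor d/2^{L-i}\rfloor$. Then $d_0=1$, $d_L=d$ and $d_i=2d_{i-1}+e_i$ with $e_i\in\{0,1\}$. Choose disjoint closed intervals $J_1,\dots,J_L\subset[-1,1]$ of length $1/L$. Let $h_i(x)$ be the Chebyshev polynomial of degree $2d_{i-1}$, rescaled to $J_i$. Thus $h_i\ge1$ outside $J_i$. Inside $J_i$ it takes the value $-1$ at $d_{i-1}$ points, and the value $1$ between any two consecutive ones.

Write $|\cdot|_1$ for the sum of the absolute values of the coefficients. Then $0\le\log|h_i|_1=O(2^i\log L)$. Starting from $f_0=y$ and $m_0=1/2$, define
\[
m_i=\frac{m_{i-1}^2}{4|h_i|_1},\qquad G_i=f_{i-1}^2-2m_ih_i(x),\qquad f_i=(2i+1-2y)^{e_i}\,G_i.
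\]
The polynomial $f_i$ has degree $d_i$. The linear factor is at least $1$ for $y\le i$ and at most $-1$ for $y\ge i+1$. For $|x|\le1$ we have
\begin{equation}\label{eq:signs}
\begin{aligned}
G_i&>m_i&&\text{if }|f_{i-1}|\ge m_{i-1}\text{ or }h_i=-1,\\
G_i&<-m_i&&\text{if }f_{i-1}^2<m_i\text{ and }h_i\ge1.
\end{aligned}
\end{equation}

Call a closed topological annulus a \emph{trap} for $f_i$ if $f_i>m_i$ on one boundary circle and $f_i<-m_i$ on the other. Put $U_i=J_1\cup\dots\cup J_i$, and let
\[
N_0=0,\qquad N_i=2N_{i-1}+d_{i-1}(d_{i-1}-1).
\]

\begin{lemma}\label{lem:tower}
For $0\le i\le L$ the following hold.
\begin{enumerate}
\item[(i)] $|f_i|>m_i$ when $|x|\le1$ and $y\ge i+1$.
\item[(ii)] For each $x\in[-1,1]\setminus U_i$ there are $d_i+1$ increasing values of $y$ in $[-1,i+1]$ at which $|f_i|>m_i$ and the signs of $f_i$ alternate.
\item[(iii)] The set $U_i\times[-1,i]$ contains $N_i$ traps for $f_i$ with disjoint interiors.
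\end{enumerate}
\end{lemma}

\begin{proof}
The case $i=0$ is clear. Assume the lemma for $i-1$. Then (i) follows from \eqref{eq:signs}. For (ii), keep the old values of $y$ and insert a zero of $f_{i-1}$ between consecutive ones. If $e_i=1$, add the value $y=i+1$. The signs alternate by \eqref{eq:signs}.

For (iii), first take a trap for $f_{i-1}$. A regular level of $f_{i-1}$ close to $0$ contains a circle that separates its two boundary components. Since $h_i\ge1$ on $U_{i-1}$, this circle cuts it into two traps for $f_i$, by \eqref{eq:signs}.

Next let $x\in J_i$ and $|c|\le m_{i-1}$. By (ii) for $i-1$, the equation $f_{i-1}(x,y)=c$ has exactly $d_{i-1}$ roots, all simple and in $[-1,i]$. So the set $\{x\in J_i,\ |f_{i-1}|\le m_{i-1}\}$ consists of $d_{i-1}$ disjoint rectangles, each with coordinates $(x,f_{i-1})$.

Consecutive lines $h_i=-1$ bound $d_{i-1}-1$ smaller rectangles in each of these. On the boundary of a smaller rectangle we have $f_i>m_i$. Its interior contains a point with $h_i=1$ and $f_{i-1}=0$, where $f_i<-m_i$. Removing a small disc around that point gives a trap.
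\end{proof}

The numbers $k_i=d_i^2/2-N_i$ satisfy $k_i\le2k_{i-1}+3d_{i-1}+\frac12$. Hence $N_L\ge d^2/2-O(dL)$. Similarly,
\[
\log\frac1{m_i}=2\log\frac1{m_{i-1}}+O(2^i\log L),\qquad|f_i|_1\le(2L+3)\big(|f_{i-1}|_1^2+1\big).
\]
Therefore $\log(1/m_L)=O(dL\log L)$ and $\log|f_L|_1=O(d\log L)$.

The homogenization of $f_L$ has norm at most $|f_L|_1$. By \eqref{eq:sup}, every form within distance $m_L(L+2)^{-d}$ of it has the same signs on the boundaries of the traps. If such a form is nonsingular, it has an oval inside each trap. Corollary~\ref{cor:move} now gives a form of defect $O(dL)$ with $\log\kappa=O(dL\log L)$. This proves (b). \qed

\section{Some open questions and further directions}\label{sec:questions}

We have no examples that match Theorem~\ref{thm:curves} between the two cases of Theorem~\ref{thm:examples}.

\begin{problem}
For $0<\theta<1$, are there plane curves of defect at most $d^\theta$ with $\log\kappa=d^{2-\theta+o(1)}$?
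\end{problem}

The proof of Lemma~\ref{lem:test} depends on $C/\sigma$ being a surface, and we do not know an analogue for $n\ge3$.

\begin{problem}
Let $n\ge3$. Must hypersurfaces that attain the Smith--Thom bound exactly satisfy $\log\kappa\ge c_nd^2$?
\end{problem}

Theorem~\ref{thm:betti} does not cover polynomial bounds on the condition number, because its proof discards factors $d^{O(1)}$.

\begin{problem}
For fixed large $A$, find the asymptotics of the largest total Betti number of $Z(F)$ subject to $\kappa(F)\le d^A$.
\end{problem}

\end{document}
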